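\documentclass{amsart}
\usepackage{amssymb,array}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\p{\mathfrak p}
\def\Qbar{\overline{\Q}}
\def\Frob{\mathrm{Frob}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}

\title[Modularity of the Vorontsov--Kond\=o K3 surfaces]{A short proof of the modularity of the Vorontsov--Kond\=o K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14G10, 11G40, 11F80}
\keywords{K3 surface, non-symplectic automorphism, cyclic cover, Jacobi sum, Galois representation, modularity}

\begin{abstract}
Livn\'e, Sch\"utt and Yui proved that the sixteen K3 surfaces of Vorontsov and Kond\=o are of CM type and modular. We give a single short proof for all sixteen. Each surface is birational over $\Q$ to a cyclic cover of the plane branched along four lines. The covering group splits the transcendental cohomology into lines, and one point count shows that Frobenius acts on them by Jacobi sums. The cohomology of Fermat surfaces is not used. The surface of Picard number $20$, previously treated separately, is no exception.
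\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex algebraic K3 surface with N\'eron--Severi lattice $S_X$ and transcendental lattice $T_X$. The automorphisms of $X$ that fix $S_X$ pointwise form a cyclic group. If $k$ is its order, then $\operatorname{rank}(T_X)$ is a multiple of $\phi(k)$. Exactly sixteen surfaces satisfy $\operatorname{rank}(T_X)=\phi(k)$, one for each of the following values:
\smallskip

(I) $k\in\{66,44,42,36,28,12\}$, where $T_X$ is unimodular;
\smallskip

(II) $k\in\{3,9,27,5,25,7,11,13,17,19\}$, where it is not.
\smallskip

\noindent
Their equations over $\Q$ are recalled in Section \ref{s:eq}, where we also attach to each equation a triple of integers $a$. Throughout, we put
\[
m=\operatorname{lcm}(2,k),\qquad K=\Q(\zeta_k)=\Q(\zeta_m).
\]
This note gives a simple proof of the main theorem of Livn\'e, Sch\"utt and Yui \cite[\S\S4--7]{LSY}. The Jacobi sums in the statement are defined in Section \ref{s:mod}.

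\begin{Theorem}\label{main}
Let $X/\Q$ be any of the sixteen surfaces, and let $\ell$ be a prime.

{\rm (a)} The surface $X$ is birational over $\Q$ to a quotient of the Fermat surface of degree $m$. It is of CM type, with CM field $K$.

{\rm (b)} The $\phi(k)$-dimensional representation $V=T_X\otimes\Qbar_\ell$ of $\operatorname{Gal}(\Qbar/\Q)$ is irreducible. It is induced from the Jacobi sum Gr\"ossencharacter $\psi_a$ of $K$. Thus $X$ is modular: $L(T_X,s)=L(\psi_a,s)$.

{\rm (c)} For every prime power $q\equiv1 \bmod m$ prime to $\ell$,
\[
\det(1-\Frob_q\,T\mid V)=\prod_{u\in(\Z/m\Z)^*}\bigl(1-j_q(ua)\,T\bigr).
\]
\end{Theorem}

The proof in \cite{LSY} constructs a Fermat cover for each of the fifteen surfaces with $k\neq3$. Following Shioda \cite{Sh}, it decomposes the cohomology of the cover under $\mu_m^3$, lists the characters that are invariant and not algebraic, and checks that each list is a single orbit. For $k=3$ it appeals to Livn\'e's theorem \cite{Li}, and gives no Fermat cover or Jacobi sum. There is also a general route to Hecke characters, through Rizov's main theorem of complex multiplication for K3 surfaces \cite{Ri}; see Ito \cite{It}. That route rests on Shimura varieties, and it leaves the identification with a Jacobi sum to be done.

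We work with a quotient of $X$ instead of a cover. One substitution turns all sixteen equations into
\[
w^m=z_1^{a_1}z_2^{a_2}z_3^{a_3},\qquad 1+z_1+z_2+z_3=0
\]
(Lemma \ref{L:cover}). The group $\mu_m$ acting on $w$ splits $V$ into lines (Lemma \ref{L:lines}). Each line is a full eigenspace in the cohomology of an open subset of $X$ (Lemma \ref{L:open}), so counting points on that subset gives the Frobenius eigenvalue (Lemma \ref{L:count}). Irreducibility follows from a congruence (Lemma \ref{L:irr}). The only calculation that depends on $k$ is that of three $2\times2$ determinants. Section \ref{s:zeta}, which is not needed for Theorem \ref{main}, adds the remaining factor of the $\zeta$-function.

The tools are classical. Using the monomials of an equation as coordinates is the basic idea of \cite{Sh}. The description of Jacobi sums by rank one local systems is in Deligne \cite[Sommes trig., \S4]{De}. The product coordinates in Lemma \ref{L:open} are an affine form of the inductive structure of Shioda and Katsura \cite{SK}; compare the product-quotient K3 surfaces of Garbagnati and Penegini \cite{GP}. Splitting $V$ by a non-symplectic automorphism appears in \cite[\S7]{LSY} and \cite{Sc}. For K3 surfaces of Berglund--H\"ubsch--Krawitz type, Lyons and Olcken \cite{LO} have turned Shioda's count of characters into a uniform formula for the Picard number.

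\section{The K3 surfaces of Vorontsov and Kond\=o}\label{s:eq}

The classification is due to Vorontsov \cite{Vo} and Kond\=o \cite{Ko}, with uniqueness in case (II) proved in \cite{MO,OZ}. We take Kond\=o's equations, with the signs chosen in \cite{LSY}. They have the form
\[
y^2=f(x,t)=f_1+f_2+f_3,
\]
where the $f_i$ are monomials with coefficient $\pm1$, listed in order in Table \ref{tab}. The surface $X$ is the associated double sextic if $k=25$, and the minimal resolution of the Weierstrass model otherwise. Its holomorphic $2$-form is $\omega=dx\wedge dt/y$.

We have made one change. For $k=3$ the equation in \cite{LSY} is $y^2=x^3+t^5(t-1)^2$. We blow up the $A_2$ point at $t=1$, replacing $(x,y)$ by $((t-1)x,(t-1)y)$. This gives the equation in the table, and changes neither $X/\Q$ nor the formula for $\omega$. For every $k$, the smooth locus of the affine surface $y^2=f$ is an open subset of $X$.

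\begin{table}[ht!]
\[
\begin{array}{c|c|c||c|c|c}\hline
k & f & a & k & f & a\\ \hline\hline
66 & x^3-t^{12}-t & (22,5,6) & 13 & x^3+xt^5-t & (7,5,1)\\
44 & x^3+t^{11}+x & (13,4,5) & 11 & x^3+xt^5-t^2 & (6,4,1)\\
42 & x^3-t^{12}-t^5 & (14,1,6) & 7 & x^3-t^8+xt^3 & (4,1,2)\\
36 & x^3-t^{11}-t^5 & (12,1,5) & 5 & x^3-t^7+xt^3 & (3,1,1)\\
28 & x^3+t^7+x & (9,4,1) & 25 & x^5+xt^5-1 & (8,10,7)\\
12 & x^3+t^7+t^5 & (4,1,1) & 27 & x^3-t^{10}-t & (18,5,4)\\
19 & x^3+xt^7-t & (11,5,3) & 9 & x^3-t^8-t^5 & (6,1,2)\\
17 & x^3+xt^7-t^2 & (10,4,3) & 3 & -x^3+x^3t+t^5 & (1,1,1)\\ \hline
\end{array}
\]
\caption{The equations $y^2=f$ and the triples $a$}\label{tab}
\end{table}

Let $e_i\in\Z^2$ be the exponent vector of the Laurent monomial $M_i=-f_i/(xt)^2$, and define
\[
a=(a_1,a_2,a_3)=\bigl(\det(e_2,e_3),\ \det(e_3,e_1),\ \det(e_1,e_2)\bigr).
\]
By Cramer's rule, $\sum a_ie_i=0$. For instance, if $k=19$, then the $e_i$ are $(1,-2)$, $(-1,5)$, $(-2,-1)$, and $a=(11,5,3)$. Three properties can be read from the table.
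\begin{enumerate}
\item[(i)] The $a_i$ are positive, with greatest common divisor $1$ and sum $m/2$.
\item[(ii)] The $a_i$ for which $f_i$ has coefficient $+1$ have even sum. Hence $\prod M_i^{a_i}=1$.
\item[(iii)] The monomials $x^bt^c$ of $f$ satisfy $4b+c\le12$ if $k\ne3,25$, and $b+c\le6$ if $k=3,25$. Hence no interior point of the Newton triangle of $f$ other than $(2,2)$ lies in $2\Z^2$.
\end{enumerate}

\section{Cyclic covers}

Write $z^a=z_1^{a_1}z_2^{a_2}z_3^{a_3}$, and consider the following varieties over $\Q$:
\[
B=\{z\in\G_m^3:\ 1+z_1+z_2+z_3=0,\ z_1\neq-1\},\qquad
U=\{(z,w):\ z\in B,\ w^m=z^a\}.
\]
The cover $U\to B$ is \'etale, and $\zeta\in\mu_m$ acts on it by $[\zeta](z,w)=(z,\zeta w)$.

\begin{Lemma}\label{L:cover}
The functions $z_i=-f_i/y^2$ and $w=xt/y$ identify an open subset of $X$ with $U$, over $\Q$. The action of $\mu_m$ extends to $X$, and $[\zeta]^*\omega=\zeta\omega$.
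\end{Lemma}

\begin{proof}
The minors $a_i$ are coprime. So the $e_i$ generate $\Z^2$, and every relation among them is a multiple of $\sum a_ie_i=0$. Together with (ii), this says that $(M_1,M_2,M_3)$ maps the $(x,t)$-torus isomorphically onto $\{M^a=1\}\subset\G_m^3$. Now $z_i=w^2M_i$ and $2\sum a_i=m$. Hence $(z,w)$ maps the $(x,y,t)$-torus isomorphically onto $\{w^m=z^a\}\subset\G_m^4$. The equation $y^2=f$ becomes $1+z_1+z_2+z_3=0$. As $U$ is smooth, it is open in $X$.

The action extends because birational automorphisms of a K3 surface are biregular. The map $[\zeta]$ multiplies each $M_i$ by $\zeta^{-2}$, so it multiplies $x$ and $t$ by constants. Therefore it multiplies $\omega=w\,\frac{dx}{x}\wedge\frac{dt}{t}$ by $\zeta$.
\end{proof}

\begin{Corollary}\label{C:Fermat}
The surface $X$ is birational over $\Q$ to the quotient of the Fermat surface $1+x_1^m+x_2^m+x_3^m=0$ by $G=\{\xi\in\mu_m^3:\ \xi^a=1\}$.
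\end{Corollary}

\begin{proof}
Put $z_i=x_i^m$ and $w=x_1^{a_1}x_2^{a_2}x_3^{a_3}$. These generate the group of $G$-invariant Laurent monomials, so they define the quotient map onto $U$.
\end{proof}

The Fermat surface plays no further role.

\section{Decomposition of the cohomology}

Fix an isomorphism $\Qbar_\ell\cong\C$, and use it to identify \'etale cohomology over $\Qbar$ with singular cohomology. Then $V\subset H^2(X)$ is the orthogonal complement of the classes of curves. We write $G_F$ for the absolute Galois group of a field $F$. If $\mu_m$ acts on a space $H$, then $H_u$ denotes the subspace on which every $[\zeta]^*$ acts as $\zeta^u$. From now on, $u$ runs through $(\Z/m\Z)^*$.

\begin{Lemma}\label{L:lines}
The surface $X$ has CM by $K$. The $V_u$ are $G_K$-stable lines with direct sum $V$, and $V\cong\operatorname{Ind}_{G_K}^{G_\Q}V_1$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:cover}, $\omega\in V_1$. The action of $\mu_m$ is defined on $T_X\otimes\Q$, so all the conjugate eigenspaces $V_u$ are non-zero too. Since $\dim V=\phi(k)=\phi(m)$, they are lines and they span $V$. Thus $T_X\otimes\Q$ is a one-dimensional vector space over $K$, on which $K$ acts by Hodge endomorphisms. This is the CM property.

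If $\sigma\in G_\Q$ acts on $\mu_m$ by $\zeta\mapsto\zeta^c$, then $\sigma[\zeta]\sigma^{-1}=[\zeta^c]$, so $\sigma V_u=V_{u/c}$. Hence $G_\Q$ permutes the lines transitively, with stabilizer $G_K$.
\end{proof}

With Corollary \ref{C:Fermat}, this proves Theorem \ref{main}(a). The next lemma lets us ignore the curves in $X\setminus U$.

\begin{Lemma}\label{L:open}
We have $H^i_c(U)_u=0$ for $i\neq2$, and $H^2_c(U)_u\cong V_u$ as $G_K$-modules.
\end{Lemma}

\begin{proof}
The coordinates $r,s$ given by
\[
z_1=-r,\qquad z_2=-(1-r)s,\qquad z_3=-(1-r)(1-s)
\]
identify $B(\C)$ with $C\times C$, where $C=\C\setminus\{0,1\}$. We have $H^*_c(U)_u=H^*_c(C\times C,L)$, where $L$ is the corresponding eigensheaf of the cover $U\to B$. It is a local system of rank one, hence an external product $L'\boxtimes L''$. The monodromies around $r=0$ and $s=0$ are $e^{\pm2\pi iua_1/m}$ and $e^{\pm2\pi iua_2/m}$, so both factors are non-trivial by (i).

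A non-trivial rank one local system on $C$ has $H^0_c=H^2_c=0$. Its $H^1_c$ is then a line, because $C$ has Euler characteristic $-1$. By the K\"unneth formula, $H^*_c(U)_u$ is a line, placed in degree $2$.

Finally, the sequence $H^2_c(U)\to H^2(X)\to H^2(X\setminus U)$ is exact and equivariant for $\mu_m$ and $G_K$. The second map kills $V$, since $V$ is orthogonal to all curves. So the line $H^2_c(U)_u$ maps onto the line $V_u$.
\end{proof}

\section{Modularity}\label{s:mod}

For $q\equiv1\bmod m$ and a character $\chi$ of $\F_q^*$ of order $m$, define the Jacobi sums
\[
j_q(ua)=\sum_{\substack{z_1,z_2,z_3\in\F_q^*\\ 1+z_1+z_2+z_3=0}}\chi(z^a)^u .
\]
Another choice of $\chi$ permutes them. Suppose $\F_q$ is the residue field of a prime $\p\nmid m$ of $K$. Then we take the character with $\chi(c)\equiv c^{(q-1)/m}\bmod\p$, and write $j_\p(ua)$.

\begin{Theorem}[Weil \cite{We}]
The map $\p\mapsto j_\p(ua)$ extends to an algebraic Gr\"ossencharacter $\psi_{ua}$ of $K$, with conductor dividing $m^2$.
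\end{Theorem}

As usual \cite[Ch.~II]{Se}, we also regard $\psi_{ua}$ as an $\ell$-adic character of $G_K$. It is unramified at each $\p\nmid m\ell$, and sends the geometric Frobenius $\Frob_\p$ to $j_\p(ua)$.

We use the Grothendieck--Lefschetz trace formula in the following form (see \cite[Rapport]{De} and \cite[\S3]{DL}). For all but finitely many $\p$, the groups $H^i_c(U)$ are unramified at $\p$, and for each $\zeta\in\mu_m$
\begin{equation}\label{eq:trace}
\sum_i(-1)^i\operatorname{tr}\bigl(\Frob_\p\,[\zeta^{-1}]^*\mid H^i_c(U)\bigr)
=\#\{P\in U(\overline{\F}_q):\ F(P)=[\zeta]P\}.
\end{equation}
Here $F$ raises the coordinates to the $q$-th power.

\begin{Lemma}\label{L:count}
The group $G_K$ acts on $V_u$ by $\psi_{ua}$.
\end{Lemma}

\begin{proof}
A point $(z,w)$ is counted in \eqref{eq:trace} exactly when $z\in B(\F_q)$ and $w^{q-1}=\zeta$. Since $w^m=z^a$, the last condition means $\chi(z^a)=\zeta$. So the right side of \eqref{eq:trace} is
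\[
m\cdot\#\{z\in B(\F_q):\ \chi(z^a)=\zeta\}.
\]
The projector onto the $u$-eigenspace is $\frac1m\sum_\zeta\zeta^u[\zeta^{-1}]^*$. By Lemma \ref{L:open}, $\Frob_\p$ therefore acts on $V_u$ by
\[
\sum_{z\in B(\F_q)}\chi(z^a)^u .
\]
This sum is $j_\p(ua)$. Indeed, the missing terms have $z=(-1,c,-c)$ with $c\in\F_q^*$, and they add up to $\pm\sum_c\chi(c)^{u(a_2+a_3)}$, which is zero because $0<a_2+a_3<m$. So the two characters agree at almost all $\p$, and by Chebotarev's theorem they are equal.
\end{proof}

\section{Galois representations}

\begin{Lemma}\label{L:irr}
The representation $V$ of $G_\Q$ is irreducible.
\end{Lemma}

\begin{proof}
Choose a prime $p=dm+1$ different from $\ell$, and a prime $\p$ of $K$ above it. We show that
\begin{equation}\label{eq:cong}
j_\p(-ua)\not\equiv0\bmod\p\quad\Longleftrightarrow\quad u=1 .
\end{equation}
By Lemma \ref{L:count}, $V_{-1}$ is then isomorphic to no other $V_u$. As $G_\Q$ permutes the lines transitively, they are pairwise non-isomorphic. A non-zero subrepresentation must then contain one of them, and so all of them.

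Let $b_i\equiv ua_i\bmod m$ with $0<b_i<m$. Modulo $\p$ we have
\[
j_\p(-ua)\equiv\pm\sum_{z_1,z_2\in\F_p}z_1^{\,p-1-db_1}\,z_2^{\,p-1-db_2}\,(1+z_1+z_2)^{d(m-b_3)} .
\]
The summand has degree less than $2(p-1)$ in each variable, so only the monomial $(z_1z_2)^{p-1}$ contributes. Thus the sum is the coefficient of $z_1^{db_1}z_2^{db_2}$ in $(1+z_1+z_2)^{d(m-b_3)}$. Since $d(m-b_3)<p$, this coefficient is non-zero modulo $p$ exactly when $\sum b_i\le m$.

For $u=1$ this inequality holds by (i). Conversely, suppose that it holds. As $u$ is odd, $\sum b_i\equiv m/2\bmod m$, so $\sum b_i=m/2$. Also $\sum b_ie_i\equiv u\sum a_ie_i=0\bmod m$. The Newton triangle of $f$ has vertices $(2,2)+e_i$, so
\[
(2,2)+\frac2m\sum b_ie_i
\]
is an interior point, and it lies in $2\Z^2$. By (iii), $\sum b_ie_i=0$. Hence $b$ is a multiple of $a$ with the same sum, that is, $b=a$. Since the $a_i$ are coprime, $u=1$. This proves \eqref{eq:cong}.
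\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Lemmas \ref{L:lines}, \ref{L:count} and \ref{L:irr} give (b). In particular, $V$ is unramified outside $m\ell$. If $\F_q$ is a residue field of $K$, then (c) is Lemma \ref{L:count}. Any other $\F_q$ with $q\equiv 1\bmod m$ is an extension of a residue field, say of degree $e$. Passing to it raises the Frobenius eigenvalues to the $e$-th power. By the Hasse--Davenport relation \cite[Ch.~11]{BEW}, it does the same to the Jacobi sums.
\end{proof}

\begin{Remark}
The two further forms of modularity noted in \cite[\S7]{LSY} are consequences of (b). Over any number field, Mackey's formula writes the $L$-function of $T_X$ as a product of Hecke $L$-functions. Also, $K/\Q$ is a tower of cyclic extensions of prime degree, so automorphic induction \cite[Ch.~3]{AC} takes $\psi_a$ to an automorphic representation of $GL(\phi(k))$ over $\Q$ with the same $L$-function. It is cuspidal because $V$ is irreducible.
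\end{Remark}

\begin{Example}
For $k\neq3$, the quadruples $u\cdot(m/2,a_1,a_2,a_3)$ are the characters tabulated in \cite[\S5]{LSY}, up to the order of the coordinates.

For $k=3$ we have $m=6$ and $a=(1,1,1)$. Let $g$ denote the Gauss sum, and put $\theta=\chi^2$ and $\rho=\chi^3$. The cubic Jacobi sum $\pi=g(\theta)^3/q$ has norm $q$ and satisfies $\pi\equiv-1\bmod3$. The duplication formula gives $g(\chi)=\chi(4)^{-1}g(\theta)^2g(\rho)/q$ (see \cite{BEW} for these facts). Hence
\[
j_q(a)=g(\chi)^3g(\rho)/q=g(\theta)^6/q^2=\pi^2 .
\]
This is the Gr\"ossencharacter of the newform of weight $3$ and level $27$ that is attached to this surface in \cite[\S6]{LSY}.
\end{Example}

\section{Algebraic cycles and the $\zeta$-function}\label{s:zeta}

The $\zeta$-function of $X$ also involves the Galois action on $S_X$. We include it for completeness. Here we follow the argument of \cite[\S\S3, 6]{LSY} and claim nothing new.

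\begin{Lemma}\label{L:NS}
The group $G_\Q$ acts on $S_X$ through $\operatorname{Gal}(\Q(i)/\Q)$. The $(-1)$-eigenspace has rank $n=1$ for $k=25,27$, rank $n=2$ for $k=9,11,17$, rank $n=3$ for $k=7$, and rank $n=0$ otherwise.
\end{Lemma}

\begin{proof}
The rank of $S_X$ is $22-\phi(k)$. For $k=25$, the two conjugate $(-2)$-curves $x=0$, $y=\pm i$ span $S_X\otimes\Q$.

For the other $k$ we apply Tate's algorithm to the Weierstrass equation. The reducible fibers lie over rational points. In case (I) they have type $II^*$, and with the zero section they give the full rank. In case (II) they are as follows.
\[
\begin{array}{c|c|c||c|c|c||c|c}\hline
k&\text{fibers}&\text{section}&k&\text{fibers}&\text{section}&k&\text{fibers}\\ \hline\hline
19&III&(t^{-6},t^{-9})&17&IV,III&(0,it)&27&IV\\
13&III^*&(t^{-4},t^{-6})&11&IV,III^*&(0,it)&9&IV^*,II^*\\
5&III^*,II^*&(t^4,t^6)&7&IV^*,III^*&(0,it^4)&3&IV,II^*,II^*\\ \hline
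\end{array}
\]
The listed sections have infinite order, since torsion injects into the component groups of the additive fibers at $0$ and $\infty$, and these have coprime orders. By the Shioda--Tate formula, $S_X\otimes\Q$ is spanned by the zero section, the fiber components and the listed section, if any.

Galois can move components only in fibers of type $IV$ or $IV^*$. For $k=3$ the components are defined over $\Q$. In the other cases the splitting field is $\Q(i)$, and conjugation exchanges one pair of components for $IV$ and two pairs for $IV^*$. It also negates the section for $k=7,11,17$. Adding these contributions gives $n$.
\end{proof}

\begin{Corollary}
Suppose that $X$ has good reduction at $p$, and let $q\equiv1\bmod m$ be a power of $p$. Put $\varepsilon=(-1)^{(q-1)/2}$. Then
\[
\zeta(X/\F_q,T)^{-1}=(1-T)(1-q^2T)(1-qT)^{22-\phi(k)-n}(1-\varepsilon qT)^n\prod_u\bigl(1-j_q(ua)T\bigr).
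\]
\end{Corollary}

\begin{proof}
Combine Theorem \ref{main}(c) and Lemma \ref{L:NS} with smooth and proper base change.
\end{proof}

\end{document}
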